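\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\let\cal=\mathcal
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\BB{{\mathbb B}}
\def\cV{{\mathcal V}}
\def\cE{{\mathcal E}}
\def\fB{{\mathfrak B}}
\def\fC{{\mathfrak C}}
\def\var{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Law}[1]{\mathcal{L}_{#1}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inpro}[1]{\langle #1 \rangle}
\allowdisplaybreaks

\begin{document}

\title[Finite-Dimensional Attractors and the Second Bogolyubov Theorem]{Finite-Dimensional Attractors and the Second Bogolyubov Theorem for McKean--Vlasov Stochastic Navier--Stokes Equations}
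\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three theorems on the long-time dynamics of the laws of McKean--Vlasov stochastic Navier--Stokes equations on $\T^2$. They hold at every viscosity, need no contraction condition, and allow a noise acting on only four Fourier modes.
First, the attractor in the space of probability measures has finite fractal dimension in the Wasserstein metric, uniformly in the frequency of the oscillating coefficients, and its points are determined by finitely many expectations. Without noise this is false.
Second, for additive noise, each hyperbolic stationary law of the averaged equation continues to a locally unique complete solution law of the oscillating equation. This law inherits the recurrence of the coefficients and converges uniformly on the real line, at the optimal rate $O(\var)$ in the periodic case.
Third, for a generic interaction the stationary laws are finite in number and all hyperbolic.
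\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time dynamics of the laws of solutions to
\begin{equation}\label{eq:one}
du+[\nu Au+B(u,u)]\,dt
=f\Big(\frac t\var,u,\Law{u(t)}\Big)dt+g\Big(\frac t\var,u,\Law{u(t)}\Big)dW_t
\end{equation}
on the torus $\T^2$, and to the averaged equation
\begin{equation}\label{eq:two}
d\bar u+[\nu A\bar u+B(\bar u,\bar u)]\,dt
=\bar f(\bar u,\Law{\bar u(t)})\,dt+\bar g(\bar u,\Law{\bar u(t)})\,dW_t .
\end{equation}
Here $\nu>0$, $0<\var\le1$, $A$ and $B$ are the Stokes operator and the convection term, and $W$ is a cylindrical Wiener process on a separable Hilbert space $U$. The coefficients $\bar f,\bar g$ are the time averages of $f,g$, and $\Law{X}$ is the law of $X$.

The long-time theory of the deterministic equation contains three classical results. The attractor has finite dimension, and finitely many modes determine the dynamics \cite{FP,Lad}. A hyperbolic equilibrium of the averaged equation continues to a unique nearby bounded solution, which is periodic or almost periodic when the force is. This is the second Bogolyubov theorem \cite{BM,Ily}. Finally, the equilibria are generically finite in number \cite{FT}.

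For a stochastic equation, the evolution of laws is a Fokker--Planck equation in infinitely many variables, and in the McKean--Vlasov case it is nonlinear. Its attractors, called measure attractors, were studied for the Navier--Stokes system in \cite{CC,Sch} and for distribution-dependent equations in \cite{SSLW,CSW,CCL,LiuLi}. The results concern existence, upper semicontinuity, and conditions under which the attractor is a point. The stochastic second Bogolyubov theorems in \cite{ChebanLiu,ChengLiu,CLR,CCL} assume smallness or monotonicity conditions that make the bounded complete solution unique.

Chen and Liu \cite{CL} treated \eqref{eq:one} without such a condition. They constructed weak pullback attractors, proved their upper semicontinuity as $\var\to0$, and showed that suitably chosen complete solution laws converge along subsequences, locally in time. This leaves open how large the attractor is and whether a given stationary law of \eqref{eq:two} is approximated at all. It also leaves open whether the approximation is unique, recurrent, or uniform in time. We answer these questions by proving analogues of the three deterministic results.

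First, we show that the sections $\cal A^\var(t)$ of the attractor satisfy
\[
\sup_{0<\var\le1}\ \sup_{t\in\R}\ \dim_{W_2}\cal A^\var(t)<\infty ,
\]
and that a law on the attractor is determined by finitely many expectations (Theorem \ref{thmA}). The noise may be multiplicative and law-dependent if it acts on sufficiently many modes. If it is additive, four modes suffice for a class of drifts that includes the Stokes drag interaction considered in \cite{HLL}. The finiteness is an effect of the noise. For $g=0$ the attractor can be infinite-dimensional, while with four forced modes its dimension is finite but can be arbitrarily large; see Examples \ref{ex:inf} and \ref{ex:large}.

Second, for additive noise we prove the second Bogolyubov theorem in its classical form (Theorem \ref{thmB}). Near each hyperbolic stationary law $\bar\mu$ of \eqref{eq:two}, stable or not, equation \eqref{eq:one} has exactly one complete solution law $\mu^\var$. It inherits the recurrence of the coefficients, and
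\[
\lim_{\var\to0}\ \sup_{t\in\R}W_2(\mu^\var_t,\bar\mu)=0 .
\]
For periodic coefficients the error in $W_1$ is $O(\var)$, which is optimal.

Third, we show that hyperbolicity is generic (Theorem \ref{thmC}). For an open and dense set of interactions, \eqref{eq:two} has finitely many stationary laws, all hyperbolic. If the coefficients are $T$-periodic and $\var$ is small, these laws are in bijection with the $\var T$-periodic solution laws of \eqref{eq:one}.

The main difficulty is that viscosity makes individual solutions depend on few modes, but the measures on those modes still form an infinite-dimensional set. We show that the equation with a frozen curve of laws maps the unit ball of a weighted Lipschitz space close to a finite set of test functions, uniformly in the curve. This gives a squeezing property for differences of laws. Since $\var$ is arbitrarily small, no time regularity of the frozen drift is available. For degenerate noise we therefore put a weak topology on the drifts, in which they form a compact set and averaging is just convergence. A further difficulty is that probability measures do not form an open set, so a fixed point iteration along unstable directions would leave it. We instead solve a self-consistency equation for the mean field, which ranges over a Banach space.

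Several of the ideas come from earlier work. Gradient estimates and spectral gaps in weighted Lipschitz norms are due to Hairer and Mattingly \cite{HM06,HM08}, and were extended to quasi-periodic forces by Liu and Lu \cite{LL}. We prove the uniform versions that we need. The proofs use generalized couplings \cite{BKS}, the nondegeneracy argument of \cite{MP}, and the scaling approach to controllability \cite{AS,GHM}. Qualitative nondegeneracy is also combined with compactness in \cite{KNS,PZZ}. The response formula is related to \cite{HMaj}, and our definition of hyperbolicity is modelled on Cormier's stability criterion in $\R^d$ \cite{Cor}. Finite-dimensional dynamics is known for some nonlinear Fokker--Planck equations in finitely many variables \cite{Vuk}. We know of no earlier dimension bound for a nontrivial measure attractor of a stochastic PDE.

Our hypotheses are stronger than those of \cite{CL}. Besides nondegeneracy of the noise, we assume that $g$ is bounded and that the dependence on the law is Lipschitz in $W_1$. For degenerate noise, the dimension bound is not explicit.

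Section 2 contains the hypotheses and the statements. Section 3 studies the frozen equation. Sections 4, 5 and 6 prove the three theorems in turn. The appendix contains one deferred proof and the examples.

\subsection*{Notation}

Let $\T^2=(\R/2\pi\Z)^2$. Let $H$ be the space of divergence-free fields in $L^2(\T^2;\R^2)$ with zero mean, with norm $\norm\cdot$. Put $V=H\cap H^1$ and $\norm u_V=\norm{\nabla u}_{L^2}$, so that $\norm u\le\norm u_V\le\norm{Au}$. We write $\tilde B(u,v)=B(u,v)+B(v,u)$ and recall that
\[
\inpro{B(u,v),w}=-\inpro{B(u,w),v},\qquad \inpro{B(u,u),Au}=0 .
\]
The \emph{modes} are the normalized fields $j^\perp\cos(j\cdot y)$ and $j^\perp\sin(j\cdot y)$, with one wave vector $j$ from each pair $\pm j\in\Z^2\setminus\{0\}$. Each mode $e$ satisfies $B(e,e)=0$. The projection onto the modes with $|j|\le N$ is $\Pi_N$.

For a Banach space $E$, let $\cal C^1(H;E)$ be the space of $C^1$ maps with bounded derivative, normed by $|\psi(0)|+\sup\norm{D\psi}$. The bounded functions in $\cal C^1(H;\R)$ form $C^1_b$. We write $\mu(\varphi)=\int\varphi\,d\mu$, and $W_1,W_2$ for the Wasserstein distances on $\cal P_2(H)$. If $n(r)$ is the least number of sets of $W_2$-diameter at most $r$ that cover $\cal A$, then
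\[
\dim_{W_2}\cal A:=\limsup_{r\to0}\frac{\log n(r)}{\log(1/r)} .
\]
Constants $C$ never depend on $\var$.

\section{Statement of Main Results}

Solutions are variational martingale solutions, as in \cite{CL}. That is, they are adapted processes in $L^2(\Omega;C([s,t];H)\cap L^2(s,t;V))$, on some stochastic basis, which satisfy the equation in $V^*$. A \emph{bounded complete solution law} is a law on $C(\R;H)$ whose restrictions to bounded intervals are laws of solutions, and whose marginals satisfy $\sup_t\mu_t(\norm\cdot^2)<\infty$. We identify it with the curve $(\mu_t)$, which determines it because the equation with frozen marginals is well posed. A constant curve is a \emph{stationary law}. The attractor of \eqref{eq:one} is the family
\[
\cal A^\var(t):=\{\mu_t:\ \mu\text{ is a bounded complete solution law of \eqref{eq:one}}\}.
\]
Remark \ref{rem:ident} identifies it with the weak pullback attractor of \cite{CL}.

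\subsection{Conditions and Assumptions}

Let $Q\in L_2(H,V)$ be diagonal in the basis of modes, and let $H_0$ be the closure of its range. We call $Q$ \emph{saturating} if $H$ is the only closed subspace $G\supset H_0$ such that
\begin{equation}\label{sat}
\tilde B(e,e')\in G\quad\text{for all modes }e\in G,\ e'\in H_0 .
\end{equation}
This holds if $H_0$ contains the four modes with wave vectors $(1,0)$ and $(1,1)$; see \cite{HM06}.

A $C^1$ map $b:H\to H$ is called \emph{$M$-regular} if $\norm{b(0)}$, $\sup\norm{Db}$ and $\operatorname{Lip}(Db)$ are at most $M$, and for each $x$ there is $\kappa\in\R$ such that $Db(x)+\kappa I$ takes values in $H_0$. The last requirement is void when $H_0=H$.

The maps $f$ and $g$ are measurable from $\R\times H\times\cal P_2(H)$ to $H$ and $L_2(U,H)$, respectively. We use the following conditions.

\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=2.7em]
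\item\label{H1} For some $L$ and all arguments,
\begin{gather*}
\norm{f(t,0,\delta_0)}+\norm{g(t,x,\mu)}_{L_2(U,V)}\le L,\\
\begin{aligned}
&\norm{f(t,x,\mu)-f(t,x',\mu')}+\norm{g(t,x,\mu)-g(t,x',\mu')}_{L_2(U,H)}\\
&\qquad\le L\big(\norm{x-x'}+W_1(\mu,\mu')\big).
\end{aligned}
\end{gather*}

\item\label{H2} For some $c_0,c_2\ge0$ and $c_1\in\R$ with $c_1+c_2<2\nu$,
\[
2\inpro{f(t,x,\mu),x}\le c_0+c_1\norm x^2+c_2\,\mu(\norm\cdot^2).
\]

\item\label{H3} There is a bounded measurable map $g^+(t,x,\mu)\in\cal L(H,U)$ with $gg^+=\Pi_N$.

\item\label{H4} $U=H$, $g=Q$ is saturating, and every $f(t,\cdot,\mu)$ is $L$-regular.

\item\label{H5} $U=H$, $g=Q$ is saturating, and
\[
f(t,x,\mu)=F(t,x,\mu(\psi)),
\]
where $E$ is a separable Banach space, $\psi\in\cal C^1(H;E)$, and $F:\R\times H\times E\to H$ is measurable. The derivative $D_mF$ in the last variable exists and is bounded. For each ball $E'\subset E$ there is $M$ such that, for all $t$ and $m\in E'$, the map $F(t,\cdot,m)$ is $M$-regular and $D_mF(t,\cdot,\cdot)$ is $M$-Lipschitz on $H\times E'$. Finally, for each $(x,m)$,
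\[
\lim_{T\to\infty}\sup_{a\in\R}\Big\|\frac1T\int_a^{a+T}F(t,x,m)\,dt-\bar F(x,m)\Big\|=0 .
\]
\end{enumerate}

\begin{rem}
(i) Condition \ref{H2} is the dissipativity condition of \cite{CL}. It holds for every bounded $f$, whatever the viscosity.

(ii) The Stokes drag model $f(t,x,\mu)=\kappa(\int y\,\mu(dy)-x)+h(t)$ with a saturating $Q$ satisfies \ref{H1}, \ref{H2} and \ref{H4} for all $\nu>0$, $\kappa\ge0$ and $h\in L^\infty(\R;H)$. It satisfies \ref{H5} with $E=H$ if $h$ has a uniform average.

(iii) Under \ref{H5}, put $F^\tau=F(\tau+\cdot,\cdot,\cdot)$. The hull $\cal H(F)$ is the closure of $\{F^\tau\}$ under uniform convergence on bounded sets. By Taylor's formula, directional derivatives converge whenever the maps do. Hence $\bar F$ and the elements of the hull satisfy \ref{H5} with common bounds, and the averages converge to $\bar F$ uniformly over the hull.
\end{rem}

\subsection{Main results}

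We begin with the size of the attractor.

\begin{thm}\label{thmA}
Assume \ref{H1} and \ref{H2}. There is $N_0=N_0(\nu,L,c_0,c_1,c_2)$ with the following property. If \ref{H3} holds for some $N\ge N_0$, or if \ref{H4} holds, then there are $d<\infty$ and $\varphi_1,\dots,\varphi_n\in C_b^1$ such that, for all $0<\var\le1$ and $t\in\R$:
\begin{enumerate}
\item $\dim_{W_2}\cal A^\var(t)\le d$.
\item If two bounded complete solution laws satisfy $\mu_s(\varphi_i)-\mu'_s(\varphi_i)\to0$ as $s\to\infty$ for $1\le i\le n$, then $W_2(\mu_s,\mu_s')\to0$.
\item For every integer $l>2d$ there are $\phi_1,\dots,\phi_l\in C_b^1$ such that $\mu\mapsto(\mu(\phi_1),\dots,\mu(\phi_l))$ is injective on $\cal A^\var(t)$.
\end{enumerate}
\end{thm}

The bound $d$ depends only on $\nu$, the constants in the hypotheses, and $\sup\norm{g^+}$ or $Q$. Autonomous coefficients are allowed, so the theorem also covers the global attractor of \eqref{eq:two}.

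Now assume \ref{H2} and \ref{H5}. Let $\bar\mu$ be a stationary law of \eqref{eq:two}, let $\bar u$ be the corresponding solution, and put $\bar m=\bar\mu(\psi)$. Let $J_{s,t}$ be the solution operator of
\[
\zeta'+\nu A\zeta+\tilde B(\bar u,\zeta)=D_x\bar F(\bar u,\bar m)\zeta .
\]
The response of the mean field to an impulse $n\in E$ is
\begin{equation}\label{kernel}
k(t)n:=\E\big[D\psi(\bar u_t)\,J_{0,t}\,D_m\bar F(\bar u_0,\bar m)n\big],\qquad t>0 .
\end{equation}
We show in Section 5 that $k(t)$ is compact and decays exponentially. Put $\hat k(z)=\int_0^\infty e^{-zt}k(t)\,dt$, acting on the complexification of $E$.

\begin{de}
The law $\bar\mu$ is \emph{hyperbolic} if $I-\hat k(i\omega)$ is injective for every $\omega\in\R$. Equivalently, the linearized mean-field equation $n(t)=\int_{-\infty}^tk(t-s)n(s)\,ds$ has no nonzero solution of the form $e^{i\omega t}n_0$.
\end{de}

The next statement is the second Bogolyubov theorem.

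\begin{thm}\label{thmB}
Assume \ref{H2} and \ref{H5}, and let $\bar\mu$ be a hyperbolic stationary law of \eqref{eq:two}. There are $r_0,\var_0>0$ such that the following hold for $0<\var\le\var_0$.
\begin{enumerate}
\item Equation \eqref{eq:one} has exactly one bounded complete solution law $\mu^\var$ with $\sup_tW_1(\mu_t^\var,\bar\mu)\le r_0$. Moreover, $\sup_tW_2(\mu_t^\var,\bar\mu)\to0$ as $\var\to0$.
\item There is a continuous map $\Theta_\var:\cal H(F)\to\cal P_2(H)$ with $\mu^\var_t=\Theta_\var(F^{t/\var})$. In particular, if $\tau\mapsto F^\tau$ is periodic, quasi-periodic, almost periodic or Birkhoff recurrent, then so is $\mu^\var$.
\item If $F$ is $T$-periodic in time, then $\mu^\var$ is $\var T$-periodic and $\sup_tW_1(\mu^\var_t,\bar\mu)\le C\var$.
\end{enumerate}
\end{thm}

The last theorem shows that the hyperbolicity assumption typically holds for all stationary laws.

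\begin{thm}\label{thmC}
Fix $Q$ and $F$ as in \ref{H5}, and let $\cal O$ be the set of $\psi\in\cal C^1(H;E)$ for which \ref{H2} holds. Then $\cal O$ is open, and for $\psi$ in an open dense subset of $\cal O$:
\begin{enumerate}
\item Equation \eqref{eq:two} has a finite, nonzero number of stationary laws, and all of them are hyperbolic.
\item If $F$ is $T$-periodic and $\var$ is small, the $\var T$-periodic solution laws of \eqref{eq:one} are exactly those given by Theorem \ref{thmB}, one for each stationary law.
\end{enumerate}
\end{thm}

\section{The Frozen Equation}

Fix $M>0$ and $0\le c<2\nu$. Let $\fC$ be the class of measurable pairs $(b,\sigma):\R\times H\to H\times L_2(U,H)$ such that $b$ and $\sigma$ are $M$-Lipschitz in $x$ and
\[
\norm{b(t,0)}\le M,\qquad \norm{\sigma(t,x)}_{L_2(U,V)}\le M,\qquad 2\inpro{b(t,x),x}\le M+c\norm x^2 .
\]
For such a pair the equation
\begin{equation}\label{frozen}
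du+[\nu Au+B(u,u)]\,dt=b(t,u)\,dt+\sigma(t,u)\,dW_t
\end{equation}
is well posed in $H$ and defines Markov operators $P_{s,t}$ \cite{LR}. Solutions starting in $V$ have paths in $C(V)\cap L^2(D(A))$, and It\^o's formula applies to $\norm u_V^2$; see, for example, the Galerkin argument in the appendix of \cite{CL}. The class $\fC$ is invariant under time shifts, so we usually start at time $0$ from a point $x$. All constants are uniform over the class. An \emph{evolution family} is a curve $(\mu_t)_{t\in\R}$ with bounded second moments such that $\mu_sP_{s,t}=\mu_t$.

\subsection{A priori and continuity estimates}

\begin{lem}\label{lem:mom}
There are $c_3,\eta,\gamma_0>0$ such that
\[
\cE(x):=\norm x_V^2+c_3\norm x^2,\qquad \cV(x):=e^{\eta\cE(x)}
\]
satisfy, for $x\in V$ and $0<a\le8$,
\begin{gather}
\E\Big[\cV(u_t)^a\exp\Big(\frac{a\eta\nu}2\int_0^t\norm{Au}^2dr\Big)\Big]\le e^{Ct}\cV(x)^a,\label{m1}\\
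\E\,\cV(u_t)^a\le C\,\cV(x)^{a\exp(-\gamma_0t)} .\label{m2}
\end{gather}
For $x\in H$,
\begin{equation}\label{m3}
\E\,\cE(u_1)\le C(1+\norm x^2).
\end{equation}
Every evolution family takes values in $\cal K:=\{\mu:\mu(\cV^8)\le C\}$, with $C$ as in \eqref{m2}.
\end{lem}

\begin{proof}
Take $c_3=2M^2/(\nu(2\nu-c))$. It\^o's formula and the bound $2\inpro{b,Au}\le\nu\norm{Au}^2+2M^2\nu^{-1}(1+\norm u^2)$ give
\begin{equation}\label{energy}
d\cE(u)+\nu\norm{Au}^2dt\le C_0\,dt+d\cal M,\qquad d\inpro{\cal M}\le C_0\norm{Au}^2dt,
\end{equation}
for a local martingale $\cal M$. Put $\eta=\nu/(8C_0)$. For a deterministic function $0\le\lambda\le1$, comparison with an exponential supermartingale yields
\[
\E\exp\Big(a\eta\int_0^t\lambda\,d\cal M-\frac{a\eta\nu}2\int_0^t\lambda\norm{Au}^2dr\Big)\le1 .
\]
The choice $\lambda=1$ proves \eqref{m1}. For $\gamma_0=\nu/(2+2c_3)$ we have $\gamma_0\cE(u)\le\frac\nu2\norm{Au}^2$, and $\lambda(r)=e^{-\gamma_0(t-r)}$ proves \eqref{m2}.

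The energy estimate in $H$ gives $\int_0^1\E\,\cE(u_r)\,dr\le C(1+\norm x^2)$, and \eqref{energy} gives $\E\,\cE(u_1)\le\E\,\cE(u_r)+C_0$. This proves \eqref{m3}.

For an evolution family, \eqref{m3} shows that $\sup_s\mu_s(\cE)<\infty$. By \eqref{m2},
\[
\mu_t(\cV^8\wedge n)\le\mu_s\big(C\cV^{8\exp(-\gamma_0(t-s))}\wedge n\big).
\]
Let $s\to-\infty$ and then $n\to\infty$.
\end{proof}

The sets $\BB_R=\{\cE\le R\}$ are compact in $H$, and we always give them the topology of $H$. For $\varphi:V\to\R$ put
\[
[\varphi]:=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{\norm{x-y}\,(\cV(x)\vee\cV(y))} .
\]
Let $Y$ be the Banach space of functions with $[\varphi]<\infty$, modulo constants. Since $\cV$ is convex, $[\varphi]=\sup\norm{\nabla\varphi}/\cV$ whenever $\varphi$ has a gradient $\nabla\varphi\in H$ along lines in $V$. We use two facts.

\begin{enumerate}[label=(Y\arabic*),leftmargin=2.7em]
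\item\label{Y1} If $[\varphi]\le1$ and $\varphi(0)=0$, then $|\varphi(x)|\le\norm x\cV(x)\le C\cV(x)^2$. By the Arzel\`a--Ascoli theorem, these functions form a totally bounded subset of each $C(\BB_R)$.
\item\label{Y2} Each $\varphi\in Y$ is the limit, uniformly on every $\BB_R$, of functions $\varphi_n\in C_b^1$ with $[\varphi_n]\le[\varphi]$.
\end{enumerate}

For \ref{Y2}, compose $\varphi$ with $\Pi_n$ and with the radial projection onto $\{\norm x\le n\}$. Neither map increases $\cV$ or distances. Then mollify in $\Pi_nH$ and multiply by a factor close to $1$. By dominated convergence $P_{s,t}\varphi_n\to P_{s,t}\varphi$ pointwise, so the estimates below need only be checked on $C_b^1$.

Put $\norm{\mu-\mu'}_*=\sup_{[\varphi]\le1}|\mu(\varphi)-\mu'(\varphi)|$. The set $\cal K$ is $W_2$-compact, and on it
\begin{equation}\label{metrics}
C^{-1}W_2(\mu,\mu')^3\le W_1(\mu,\mu')\le\norm{\mu-\mu'}_*\le CW_2(\mu,\mu').
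\end{equation}
These inequalities follow, in order, from interpolation with fourth moments, Kantorovich duality, and the Cauchy--Schwarz inequality.

Ladyzhenskaya's inequality gives $|\inpro{B(w,u),w}|\le C\norm{Au}\norm w^{3/2}\norm w_V^{1/2}$. Hence, for every $\alpha>0$,
\begin{equation}\label{trilin}
2|\inpro{B(w,u),w}|\le\nu\norm w_V^2+(\alpha\norm{Au}^2+C_\alpha)\norm w^2 .
\end{equation}

\begin{lem}\label{lem:diff}
Let $(b,\sigma),(b',\sigma')\in\fC$ satisfy $\norm{(b-b')(r,x)}+\norm{(\sigma-\sigma')(r,x)}_{L_2(U,H)}\le q(r)$ for all $r,x$. For $0\le t\le1$,
\[
[P_{0,t}\varphi]\le C[\varphi],\qquad
|P_{0,t}\varphi(x)-P'_{0,t}\varphi(x)|\le C[\varphi]\,\cV(x)\norm q_{L^2(0,t)} .
\]
\end{lem}

\begin{proof}
Let $u,u'$ solve the two equations from $x,y\in V$ with the same noise, and put $w=u-u'$. Then
\[
\inpro{B(u,u)-B(u',u'),w}=\inpro{B(w,u),w}=\inpro{B(w,u'),w}.
\]
Put $\Gamma_t=\exp(\frac{\eta\nu}2\int_0^t\norm{Au}^2\wedge\norm{Au'}^2dr)$. It\^o's formula and \eqref{trilin} give
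\[
\E\,\Gamma_t^{-2}\norm{w_t}^2\le C\big(\norm{x-y}^2+\norm q_{L^2(0,t)}^2\big).
\]
By the Cauchy--Schwarz inequality and \eqref{m1} with $a=2$,
\[
\E\big[\norm{w_t}\,(\cV(u_t)\vee\cV(u_t'))\big]\le C\big(\norm{x-y}+\norm q_{L^2(0,t)}\big)(\cV(x)\vee\cV(y)).
\]
Both claims follow.
\end{proof}

\subsection{Degenerate additive noise}

In this subsection $\sigma=Q$ is saturating. Let $\fB$ be the convex set of drifts $b$ such that $(b,Q)\in\fC$ and every $b(t,\cdot)$ is $M$-regular. We identify drifts that agree for almost all $t$. We say that $b_n\to b$ in $\fB$ if $b_n(\cdot,x)\to b(\cdot,x)$ weakly-$*$ in $L^\infty(\R;H)$ for every $x$.

Equation \eqref{frozen} can now be solved for each path $QW\in C([0,T];V)$ and each $x\in H$, with
\[
u-QW\in\cal W:=L^2(0,T;V)\cap H^1(0,T;V^*).
\]
By the implicit function theorem in $\cal W$, the solution is $C^1$ in $x$, in the path, and along segments in $\fB$. The derivatives are expressed through the solution operator $J_{s,t}$ of
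\begin{equation}\label{lin}
\zeta'+\nu A\zeta+\tilde B(u,\zeta)=Db(t,u)\zeta .
\end{equation}
The proof of the next lemma is deferred to the appendix.

\begin{lem}\label{lem:cont}
The space $\fB$ is compact and metrizable. Let $b_n\to b$ in $\fB$, $x_n\to x$ in $H$, $\xi_n\rightharpoonup\xi$ weakly in $H$, and $t_n\to t>s\ge0$. Then, for every noise path, $u^n\to u$ in $C([0,T];H)$ and $J^n_{s,t_n}\xi_n\to J_{s,t}\xi$ strongly in $H$. In particular, $J^n_{s,t_n}\to J_{s,t}$ in operator norm.
\end{lem}

By \eqref{trilin} and \eqref{m1}, for every $\beta\in(0,1]$,
\begin{equation}\label{Jmom}
\E\sup_{0\le s\le t\le T}\norm{J_{s,t}}^8\le C_{\beta,T}\,\cV(x)^{8\beta}.
\end{equation}
Thus, for $\varphi\in\cal C^1(H;\R)$, the function $P_{0,t}\varphi$ has the gradient $\E[J_{0,t}^*\nabla\varphi(u_t)]$ on $V$. This gradient is continuous in $(b,t,x)\in\fB\times(0,\infty)\times\BB_R$ by Lemma \ref{lem:cont}. By \eqref{m2},
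\begin{equation}\label{gradinf}
\norm{\nabla P_{0,t}\varphi(x)}\le C_{\beta,T}[\varphi]\,\cV(x)^{\beta+\exp(-\gamma_0t)},\qquad t\le T.
\end{equation}

\begin{lem}\label{lem:nondeg}
Let $b\in\fB$, $x\in H$ and $\tau>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Almost surely, $\xi=0$ is the only vector in $H$ such that $J_{r,\tau}^*\xi\perp H_0$ for all $r\in[0,\tau]$.
\item The law of $u_\tau$ has full support in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For fixed $r$, the variables $\sqrt n\,(QW_{r+1/n}-QW_r)$ have a common Gaussian law on $V$, whose support contains every mode in $H_0$. By Fatou's lemma and Blumenthal's law, each such mode is almost surely a cluster point of this sequence. By Fubini's theorem, almost every path has this property for almost every $r$. Fix such a path.

Let $\xi$ be as in (i) and put $p(r)=J_{r,\tau}^*\xi$. It solves the backward equation adjoint to \eqref{lin}. We have
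\[
|\inpro{\tilde B(u,\zeta),p}|\le C\norm u_{L^4}\norm p_V^{1/2}\norm{Ap}^{1/2}\norm\zeta
\]
and $u\in L^4(0,\tau;L^4)$. The energy estimate in $V$ therefore gives $p\in L^2(D(A))\cap H^1(H)$ on compact subintervals of $[0,\tau)$.

Let $G\supset H_0$ be the orthogonal complement of $\{p(r):0\le r\le\tau\}$, and let $e\in G$ be a mode. Both $Ae$ and $Db(r,u)e$ lie in $\R e+H_0\subset G$. Differentiating $\inpro{p,e}=0$ thus gives
\[
\inpro{\ell(r),u_r}=0\quad\text{for a.e. }r,\qquad\text{where }\inpro{\ell(r),y}:=\inpro{p(r),\tilde B(y,e)}.
\]
The map $p\mapsto\ell$ is a first-order operator with smooth coefficients, followed by the projection onto $H$. Hence $\ell\in\cal W$ locally on $[0,\tau)$. Since also $u-QW\in\cal W$, the function $\inpro{\ell,QW}=-\inpro{\ell,u-QW}$ is locally absolutely continuous.

At almost every $r$, this function is differentiable and $\ell$ is differentiable in $V^*$. At such a point $\inpro{\ell(r),QW_{r+1/n}-QW_r}=O(1/n)$. By the choice of the path, $\inpro{\ell(r),e'}=0$ for each mode $e'\in H_0$ and almost every $r$. By continuity, $\tilde B(e',e)\in G$. So \eqref{sat} holds, $G=H$, and $\xi=p(\tau)=0$.

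(ii) Replace $QW$ by piecewise linear paths that start at $0$ and take values in finite spans of modes of $H_0$. These paths lie in the support of $QW$. Let $\cal Z_t$ be the closure in $H$ of the resulting values $u_t$. It suffices to show that the closed subspace
\[
G=\{\zeta:\ \cal Z_t+\R\zeta\subset\cal Z_t\text{ for all }t>0\}
\]
is $H$. Let $\zeta\in G$ and $\zeta_0\in H_0$ be finite combinations of modes, and let $u$ be a controlled solution. For small $\delta$ we have $u_{t-\delta}+\delta^{-1/2}\zeta\in\cal Z_{t-\delta}$. Let $v$ start from this point at time $t-\delta$, with the constant control force $\delta^{-1}\zeta_0$. Continuity in the initial value gives $v_t\in\cal Z_t$, and hence $v_t-\delta^{-1/2}\zeta\in\cal Z_t$.

For smooth $y\in H$, the function
\[
\hat v_r=y+\delta^{-1/2}\zeta+\delta^{-1}(r-t+\delta)\big(\zeta_0-B(\zeta,\zeta)\big)
\]
solves the equation for $v$ up to an error $O(\delta^{-1/2})$ in $H$, and $\norm{\nabla\hat v}_{L^\infty}=O(\delta^{-1/2})$. The energy estimate on $[t-\delta,t]$ gives $\limsup_{\delta\to0}\norm{v_t-\hat v_t}\le\norm{u_t-y}$. Letting $y\to u_t$, we get $u_t+\zeta_0-B(\zeta,\zeta)\in\cal Z_t$. The choice $\zeta=0$ shows that $H_0\subset G$. The choices $\zeta_0=0$, $\zeta=e+\lambda e'$ with $\lambda\in\R$ then give \eqref{sat}.
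\end{proof}

\subsection{The smoothing estimate}

\begin{prop}\label{prop:smooth}
Let $0<\tau\le1$ and $\delta>0$. In each of the following cases there are $C_1$ and $R$, common to all the coefficients considered, such that
\begin{equation}\label{smooth}
[P_{s,s+\tau}\varphi]\le C_1\sup_{\BB_R}|\varphi|+\delta[\varphi],\qquad s\in\R .
\end{equation}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(b,\sigma)\in\fC$ and $\sigma\sigma^+=\Pi_N$ for a measurable $\sigma^+$ with $\norm{\sigma^+}\le M'$. Here $N$ is a sufficiently large number depending only on $\nu,M,c,\tau,\delta$.
\item $\sigma=Q$ is saturating and $b\in\fB$.
\end{enumerate}
\end{prop}

\begin{proof}
We may take $s=0$ and $\varphi\in C_b^1$. Choose $\beta\in(0,1)$ with $\beta+(1+\beta)e^{-\gamma_0\tau}\le1$.

(a) Let $u$ solve \eqref{frozen} from $x\in V$. Let $\tilde u$ solve it from $y\in V$ with the additional drift $\frac12\nu N^2\Pi_Nw$, where $w=u-\tilde u$. Put $\Gamma_t=\exp(\frac{\beta\eta\nu}2\int_0^t\norm{Au}^2dr)$. Since $\norm w_V^2+N^2\norm{\Pi_Nw}^2\ge N^2\norm w^2$, It\^o's formula and \eqref{trilin} give
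\[
\E\,\Gamma_t^{-p}\norm{w_t}^p\le Ce^{-p\nu N^2t/2}\norm{x-y}^p,\qquad p=2,4,\quad t\le1,
\]
with $C$ independent of $N$. As $\nabla\varphi$ is bounded and continuous, \eqref{m1} yields
\[
\limsup_{y\to x}\frac{\E|\varphi(u_\tau)-\varphi(\tilde u_\tau)|}{\norm{x-y}}
\le Ce^{-\nu N^2\tau/2}\big(\E\,\Gamma_\tau^2\norm{\nabla\varphi(u_\tau)}^2\big)^{1/2}
\le\frac\delta2[\varphi]\cV(x)
\]
for large $N$. Fix such an $N$. The bound with $p=4$ and \eqref{m1} also give $\E\norm{w_t}^2\le C\cV(x)^{2\beta}\norm{x-y}^2$.

The process $\tilde u$ solves \eqref{frozen} driven by $W+\int v\,dr$, where $v=\frac12\nu N^2\sigma^+(r,\tilde u)w$. By Girsanov's theorem and localization, the relative entropy of $\Law{\tilde u_\tau}$ with respect to $\delta_yP_{0,\tau}$ is at most $\frac12\E\int_0^\tau\norm v_U^2dr$. Entropy dominates the squared Hellinger distance, so
\[
|\E\varphi(\tilde u_\tau)-P_{0,\tau}\varphi(y)|\le C'\cV(x)^\beta\norm{x-y}\big(\E\varphi^2(\tilde u_\tau)+P_{0,\tau}\varphi^2(y)\big)^{1/2},
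\]
where $C'$ also depends on $N$ and $M'$. As $y\to x$, the last bracket tends to $2P_{0,\tau}\varphi^2(x)$. By \ref{Y1},
\[
|\varphi|\le\sup_{\BB_R}|\varphi|+o(1)[\varphi]\cV^{1+\beta}\qquad\text{as }R\to\infty .
\]
By \eqref{m2} and the choice of $\beta$, for large $R$ the local slope of $P_{0,\tau}\varphi$ at every $x$ is at most $(C_1\sup_{\BB_R}|\varphi|+\delta[\varphi])\cV(x)$. Applying this along segments gives \eqref{smooth}.

(b) Suppose the claim fails. Then there are $b_n\in\fB$ and $\varphi_n\in C_b^1$ such that
\[
[\varphi_n]=1,\qquad [P^{b_n}_{0,\tau}\varphi_n]>n\sup_{\BB_n}|\varphi_n|+\delta .
\]
By Lemma \ref{lem:diff}, $\sup_{\BB_n}|\varphi_n|\to0$. Choose initial points $x_n\in V$ and unit vectors $\xi_n$ with
\begin{equation}\label{contra}
\E\inpro{Z_n,J^n_{0,\tau}\xi_n}>\delta\cV(x_n)\ge\delta,\qquad Z_n:=\nabla\varphi_n(u^n_\tau).
\end{equation}
By \eqref{gradinf}, the points $x_n$ lie in one set $\BB_R$. By \eqref{m2} and \ref{Y1}, $Z_n$ is bounded in $L^2(\Omega;H)$ and $\varphi_n(u^n_\tau)\to0$ in $L^2(\Omega)$. Along a subsequence, $b_n\to b$, $x_n\to x$, $\xi_n\rightharpoonup\xi$, and $Z_n\rightharpoonup Z$ weakly in $L^2(\Omega;H)$.

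Let $h\in L^2(0,\tau;H)$, and let $\Xi$ be a smooth cylindrical functional of $W$ that is bounded together with its derivatives. Gaussian integration by parts in the direction $\int_0^\cdot h\,dr$ gives
\[
\E\Big[\Xi\int_0^\tau\inpro{Z_n,J^n_{r,\tau}Qh(r)}\,dr\Big]
=\E\Big[\varphi_n(u^n_\tau)\Big(\Xi\int_0^\tau\inpro{h,dW}-\partial_h\Xi\Big)\Big]\longrightarrow0 .
\]
By Lemma \ref{lem:cont} and \eqref{Jmom}, $\int_0^\tau J^n_{r,\tau}Qh\,dr$ converges strongly in $L^2(\Omega;H)$. Since $\Xi$ is arbitrary, $\int_0^\tau\inpro{J_{r,\tau}^*Z,Qh}\,dr=0$ almost surely. Letting $h$ run through a countable dense set, we obtain $Z=0$ from Lemma \ref{lem:nondeg}(i). But $J^n_{0,\tau}\xi_n$ also converges strongly in $L^2(\Omega;H)$. The left side of \eqref{contra} therefore tends to zero, a contradiction.
\end{proof}

\begin{cor}\label{cor:net}
In either case of Proposition \ref{prop:smooth} there are $\varphi_1,\dots,\varphi_n\in C_b^1$ with $[\varphi_i]\le1$ and the following property. For every $\varphi$ with $[\varphi]\le1$ there is an index $i$ such that $[P_{s,s+\tau}(\varphi-\varphi_i)]\le3\delta$ for all $s$ and all the coefficients considered.
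\end{cor}

\begin{proof}
By \ref{Y1} and \ref{Y2}, the functions with $[\varphi]\le1$ and $\varphi(0)=0$ admit a finite $\delta/C_1$-net in $C(\BB_R)$ of the required form. Apply \eqref{smooth}.
\end{proof}

\section{Finite Dimension of the Attractors}

\subsection{The squeezing property}

Assume \ref{H1} and \ref{H2}. For a bounded complete solution law, It\^o's formula gives
\[
\frac d{dt}\mu_t(\norm\cdot^2)\le c_0+L^2-(2\nu-c_1-c_2)\mu_t(\norm\cdot^2).
\]
Integrating from $-\infty$, we obtain
\begin{equation}\label{rstar}
\mu_t(\norm\cdot^2)\le r_*:=\frac{c_0+L^2}{2\nu-c_1-c_2}.
\end{equation}
The frozen coefficients $f(t/\var,x,\mu_t)$, $g(t/\var,x,\mu_t)$ thus belong to one class $\fC$, independent of $\var$ and $\mu$. Under \ref{H4} the drift belongs to $\fB$. The curve $\mu$ is an evolution family for these coefficients, so $\mu_t\in\cal K$.

\begin{lem}\label{lem:squeeze}
Under the hypotheses of Theorem \ref{thmA}, with a suitable $N_0$, there are $C_2\geq1$ and $\varphi_1,\dots,\varphi_n\in C_b^1$ with $[\varphi_i]\le1$, independent of $\var$, such that the following holds. The difference $\rho=\mu-\mu'$ of any two bounded complete solution laws satisfies, for all $s$,
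\begin{gather}
\sup_{s\le t\le s+1}\norm{\rho_t}_*\le C_2\norm{\rho_s}_*,\label{lip}\\
\norm{\rho_{s+1}}_*\le\tfrac14\norm{\rho_s}_*+\max_{i\le n}|\rho_{s+1}(\varphi_i)|.\label{squeeze}
\end{gather}
\end{lem}

\begin{proof}
Take $s=0$, and let $P,P'$ be the operators frozen at $\mu,\mu'$. For $0\le r\le t\le1$ we have $\rho_t-\rho_rP_{r,t}=\mu_r'(P_{r,t}-P'_{r,t})$. By Lemma \ref{lem:diff},
\[
\norm{\rho_t-\rho_rP_{r,t}}_*\le C\Big(\int_r^tW_1(\mu_a,\mu_a')^2da\Big)^{1/2},\qquad
\norm{\rho_rP_{r,t}}_*\le C\norm{\rho_r}_* .
\]
Take $r=0$, use \eqref{metrics}, and apply Gronwall's lemma to $W_1(\mu_t,\mu_t')^2$. This gives \eqref{lip}. After enlarging $C_2$, it also gives
\[
\norm{\rho_1-\rho_{1-\tau}P_{1-\tau,1}}_*\le C_2\sqrt\tau\,\norm{\rho_0}_*,\qquad 0<\tau\le1 .
\]
The constant $C_2$ depends only on $\nu,L,c_0,c_1,c_2$.

Choose $\tau$ and $\delta$ with $C_2(2\sqrt\tau+3\delta)\le\frac14$, and let $N_0$ be the number in Proposition \ref{prop:smooth}(a). Condition \ref{H3} for some $N\ge N_0$ implies it for $N_0$. Let $\varphi_i$ be given by Corollary \ref{cor:net}. If $[\varphi]\le1$ and $i$ is the corresponding index, then
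\[
|\rho_1(\varphi-\varphi_i)|\le2C_2\sqrt\tau\norm{\rho_0}_*+3\delta\norm{\rho_{1-\tau}}_*\le\tfrac14\norm{\rho_0}_* .
\]
This proves \eqref{squeeze}.
\end{proof}

\subsection{Proof of the dimension theorem}

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) We use the covering argument of \cite{Lad}, measuring diameters in $\norm\cdot_*$. Consider a set of bounded complete solution laws whose values at time $s$ have diameter at most $r$. By \eqref{lip}, the vectors $(\mu_{s+1}(\varphi_i))_{i\le n}$ lie in a cube of side $C_2r$. Divide it into $n_*=\lceil4C_2\rceil^n$ cubes of side at most $r/4$. By \eqref{squeeze}, this divides the set into $n_*$ parts, each of diameter at most $r/2$ at time $s+1$.

Start with all bounded complete solution laws at time $t-j$ and iterate. This covers $\cal A^\var(t)$ by $n_*^j$ sets of diameter at most $2^{-j}\operatorname{diam}\cal K$. By \eqref{metrics}, assertion (1) holds with $d=3\log_2n_*$.

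(2) The function $\norm{\rho_s}_*$ is bounded. Take the upper limit as $s\to\infty$ in \eqref{squeeze} and use \eqref{metrics}.

(3) This is a form of Ma\~n\'e's projection theorem \cite{Mane}. Choose $\chi_j\in C_b^1$, $j\ge1$, which separate probability measures and satisfy $\sup|\chi_j|+\sup\norm{\nabla\chi_j}\le1$. Put $\phi_i=\sum_j2^{-j}\xi_{ij}\chi_j$, where the $\xi_{ij}$ are independent and uniform on $[-1,1]$. Then $[\phi_i]\le1$.

For integers $j,a\ge1$, let $\cal D_{j,a}$ consist of the differences $\rho$ of points of $\cal A^\var(t)$ with $|\rho(\chi_j)|\ge1/a$. By the proof of (1), it is covered by $Cr^{-2d}$ balls of radius $r<1$ centred in $\cal D_{j,a}$. If all the $\phi_i$ vanish at some point of $\cal D_{j,a}$, then $\max_i|\rho(\phi_i)|\le r$ at one of the centres. For each centre this has probability at most $(2^jar)^l$. Since $l>2d$, letting $r\to0$ shows that the event has probability zero. The sets $\cal D_{j,a}$ exhaust the nonzero differences, so almost every choice of $(\phi_i)$ works.
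\end{proof}

\begin{rem}\label{rem:ident}
Suppose that $g$ also satisfies the Lipschitz condition in $V$ imposed in \cite{CL}, as it does for additive noise. Then $\cal A^\var(0)$ is the weak pullback attractor of \cite[Proposition 5.5]{CL} at the symbol $(f,g)$. Indeed, a bounded complete solution law stays in $\cal K$, which is attracted, so $\mu_0$ lies in that attractor. Conversely, a point of that attractor is a limit of time-zero laws of solutions started in the absorbing set at times tending to $-\infty$. The diagonal argument in the proof of \cite[Lemma 4.4]{CL} gives a bounded complete solution law through this point.
\end{rem}

\section{The Second Bogolyubov Theorem}

From now on $\sigma=Q$ is saturating.

\subsection{Uniform mixing and linear response}

\begin{prop}\label{prop:mix}
The following hold for $b\in\fB$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $t>0$, the operator $P^b_{0,t}$ is compact on $Y$ and depends continuously on $(b,t)$ in operator norm.
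\item There are $C,\gamma>0$, independent of $b$, with $[P^b_{s,t}\varphi]\le Ce^{-\gamma(t-s)}[\varphi]$.
\item There is a unique evolution family $\pi^b$, and $(b,t)\mapsto\pi^b_t$ is continuous in $W_2$.
\item For $b'\in\fB$, $b^\theta=b+\theta(b'-b)$ and $\varphi\in\cal C^1(H;\R)$,
\begin{equation}\label{response}
(\pi^{b'}_t-\pi^b_t)(\varphi)=\int_0^1\!\!\int_{-\infty}^t\pi_r^{b^\theta}\big(\inpro{\nabla P^{b^\theta}_{r,t}\varphi,\,(b'-b)(r,\cdot)}\big)\,dr\,d\theta .
\end{equation}
In particular, $\norm{\pi^{b'}_t-\pi^b_t}_*\le C\sup_{r,x}\norm{(b'-b)(r,x)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $t$ range over $[\tau,T]$ with $0<\tau\le1$, and write $P_{0,t}=P_{0,t-\tau}P_{t-\tau,t}$. By Corollary \ref{cor:net} and Lemma \ref{lem:diff}, each $\varphi$ in the unit ball has an index $i$ with $[P^b_{0,t}(\varphi-\varphi_i)]\le C_T\delta$ for all $b,t$. As $\delta$ is arbitrary, this proves compactness. It also reduces norm continuity to the continuity of $(b,t)\mapsto P^b_{0,t}\varphi_i\in Y$. The latter follows from the joint continuity of the gradient on each $\BB_R$ and from \eqref{gradinf}.

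(ii) Let $[\varphi]\le1$ and $\varphi(0)=0$. By \ref{Y1} and \eqref{m2},
\begin{equation}\label{supbound}
|P_{s,t}\varphi|\le C\cV^{2\exp(-\gamma_0(t-s))}.
\end{equation}
Iterating \eqref{smooth} with $\tau=1$ and $\delta=\frac12$ gives $[P_{s,t}\varphi]\le C$. By submultiplicativity and shift invariance, it suffices to show that $\sup_b\norm{P^b_{0,n}}_{\cal L(Y)}\to0$.

Suppose instead that $[P^{b_j}_{0,n_j}\varphi_j]$ stays away from zero, where $n_j\to\infty$ and the $\varphi_j$ are normalized as above. Along a subsequence, $b_j\to b$ and $P^{b_j}_{n,n_j}\varphi_j\to h_n$ uniformly on each $\BB_R$, for every $n\ge0$. By \eqref{smooth} with small $\delta$, the function $h_1$ is not constant. Moreover,
\begin{equation}\label{harm}
\sup_n\big(\sup|h_n|+[h_n]\big)<\infty,\qquad h_n=P^b_{n,n+1}h_{n+1}.
\end{equation}
The bound on $|h_n|$ comes from \eqref{supbound}. The identity uses the following consequence of Lemma \ref{lem:cont} and \eqref{m2}: if $b_j\to b$, $x_j\to x$ in $\BB_R$, and $\phi_j\to\phi$ pointwise with $[\phi_j]\le C$, then $P^{b_j}_{0,1}\phi_j(x_j)\to P^b_{0,1}\phi(x)$.

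Any sequence satisfying \eqref{harm} consists of functions that are continuous on $V$ for the norm of $H$. To see this for $h_0$, let $x_j\to x$ in that norm. Then $u^j_1\to u_1$ in $H$, and $\cV(u^j_1)$ is bounded in probability by \eqref{m3}. So $h_1(u_1^j)\to h_1(u_1)$ in probability, and bounded convergence applies.

Let $h^+=\sup_{n,x}h_n(x)$. By \eqref{m2} there is $R$ such that a solution from any point of $V$ lies in $\BB_R$ with probability at least $\frac12$ at each sufficiently large time. Hence $h_l(x)>h^+-\delta$ implies $\sup_{\BB_R}h_n>h^+-2\delta$ for all large $n$. We may therefore choose $x_n\in\BB_R$ with $h_n(x_n)\to h^+$.

Along a subsequence, $x_n\to x^*$, $b(n+\cdot,\cdot)\to b^*$, and $h_{n+l}\to h^*_l$ on all the sets $\BB_{R'}$, for every $l\geq0$. The limit satisfies \eqref{harm} with $b^*$, and $h_0^*(x^*)=h^+$. Thus $h_1^*=h^+$ almost everywhere for $\delta_{x^*}P^{b^*}_{0,1}$. By continuity and Lemma \ref{lem:nondeg}(ii), $h_1^*\equiv h^+$. Now $h_1=P^b_{1,n+1}h_{n+1}$ and \eqref{m2} give $h_1\equiv h^+$, a contradiction.

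(iii) The laws $\delta_0P^b_{s,t}$ lie in $\cal K$. By (ii) they converge as $s\to-\infty$, at an exponential rate uniform in $b$, to an evolution family $\pi^b$. Continuity follows from this uniformity and Lemma \ref{lem:cont}. Every evolution family lies in $\cal K$, so (ii) also gives uniqueness.

(iv) Let $u^\theta$ be the solution with drift $b^\theta$ and $u^\theta_s=0$. Then
\[
\partial_\theta u_t^\theta=\int_s^tJ^\theta_{r,t}(b'-b)(r,u_r^\theta)\,dr .
\]
The Markov property gives \eqref{response} with the laws $\delta_0P_{s,\cdot}$ in place of $\pi$, and with lower limit $s$. The function being integrated against these laws is continuous on each $\BB_R$ and bounded by $C[\varphi]e^{-\gamma(t-r)}\cV^2$. Since the laws stay in $\cal K$, we may let $s\to-\infty$.
\end{proof}

\subsection{The self-consistency equation}

Assume \ref{H2} and \ref{H5}. Put $F_\var=F(\cdot/\var,\cdot,\cdot)$ and $F_0=\bar F$, and let $\cal X=C_b(\R;E)$. For $m\in\cal X$ define
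\[
b_{\var,m}(t,x)=F_\var(t,x,m(t)),\qquad \Phi_\var(m)(t)=\pi_t^{b_{\var,m}}(\psi).
\]
For $m$ in a bounded set, these drifts lie in one class $\fB$. This follows from \ref{H2} at $\mu=\delta_0$ and the bound on $D_mF$. By Proposition \ref{prop:mix}(iii), the map $\mu\mapsto(\mu_t(\psi))_{t}$ is a bijection from the bounded complete solution laws onto the solutions of
\begin{equation}\label{self}
m=\Phi_\var(m),\qquad m\in\cal X .
\end{equation}

Fix any $\bar m\in E$. Let $\bar b=\bar F(\cdot,\bar m)$, $\bar P_t=P^{\bar b}_{0,t}$ and $\bar\mu=\pi^{\bar b}$, and let $\bar u$ be the stationary solution with drift $\bar b$. For $a\in C_b(H;H)$ put
\[
\cal R(t)a=\E[D\psi(\bar u_t)J_{0,t}a(\bar u_0)]\in E .
\]
For $\ell\in E^*$,
\begin{equation}\label{Rdual}
\ell(\cal R(t)a)=\bar\mu\big(\inpro{\nabla\bar P_t(\ell\circ\psi),a}\big).
\end{equation}
Thus $\norm{\cal R(t)^*\ell}\le C[\bar P_t(\ell\circ\psi)]$, and similarly for differences in $t$. By Proposition \ref{prop:mix}, $\cal R(t)$ is compact and norm continuous for $t>0$, and $\norm{\cal R(t)}\le Ce^{-\gamma t}$. The same is therefore true of the kernel $k$ in \eqref{kernel}. Define operators on $\cal X$ by
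\[
(K_\var n)(t)=\int_{-\infty}^t\cal R(t-r)\big[D_mF_\var(r,\cdot,\bar m)n(r)\big]\,dr .
\]
Then $K_0$ is convolution with $k$.

\begin{lem}\label{lem:strict}
As $\var+\norm{m-\bar m}_{\cal X}+\norm{m'-\bar m}_{\cal X}\to0$ with $\var\ge0$,
\begin{gather*}
\sup_tW_2(\pi_t^{b_{\var,m}},\bar\mu)=o(1),\\
\norm{\Phi_\var(m')-\Phi_\var(m)-K_\var(m'-m)}_{\cal X}\le o(1)\norm{m'-m}_{\cal X},
\end{gather*}
uniformly when $F$ is replaced by an element of its hull.
\end{lem}

\begin{proof}
Let $b^\theta$ be the segment from $b=b_{\var,m}$ to $b'=b_{\var,m'}$. By \ref{H5}, all time shifts of $b^\theta$ tend to $\bar b$ in $\fB$, uniformly. Proposition \ref{prop:mix} gives, uniformly in $r$ and $\theta$,
\begin{equation}\label{twolim}
W_2(\pi_r^{b^\theta},\bar\mu)\to0,\qquad \norm{P^{b^\theta}_{r,r+s}-\bar P_s}_{\cal L(Y)}\to0\quad\text{for each }s>0 .
\end{equation}
This proves the first claim.

For the second, put $n=m'-m$ and apply \eqref{response} to $\varphi=\ell\circ\psi$ with $\norm\ell\le1$. We make three replacements. Each changes the integrand at $r=t-s$ by at most $Ce^{-\gamma s}\norm n_{\cal X}$. It suffices to show that for each fixed $s>0$ the change is $o(1)\norm n_{\cal X}$.

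First, replace $b'-b$ by $D_mF_\var(r,\cdot,\bar m)n(r)$, using Taylor's formula. Next, replace $P^{b^\theta}_{r,t}$ by $\bar P_s$, using \eqref{twolim}. Finally, replace $\pi_r^{b^\theta}$ by $\bar\mu$. To justify this, note that the functions $\bar P_s(\ell\circ\psi)$ form a totally bounded set in $Y$, and each has a continuous gradient on $\BB_R$. Therefore the functions
\[
x\mapsto\inpro{\nabla\bar P_s(\ell\circ\psi)(x),D_mF_\var(r,x,\bar m)n_0},\qquad |n_0|\le1,
\]
are equicontinuous on each $\BB_R$ and bounded by $C\cV$. Since the measures lie in $\cal K$, the first limit in \eqref{twolim} makes the difference of the integrals tend to zero uniformly. By \eqref{Rdual}, the final expression is $\ell((K_\var n)(t))$.
\end{proof}

The operators $K_\var$ need not converge to $K_0$ in norm, because $n$ may oscillate at the frequency of the coefficients. Nevertheless, invertibility persists.

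\begin{lem}\label{lem:inv}
Suppose that $I-\hat k(i\omega)$ is injective for all $\omega\in\R$. Then, for small $\var$, the operator $I-K_\var$ is invertible on $\cal X$. The inverse is bounded uniformly in $\var$ and over the hull.
\end{lem}

\begin{proof}
Each $I-\hat k(i\omega)$ is invertible, by the Fredholm alternative. The Bochner--Phillips theorem \cite{BP} states that, for a Bochner integrable operator-valued kernel $k$ on $\R$ with this property, $\delta_0I-k$ has a convolution inverse $\delta_0I+k'$ with $k'$ integrable. So $I-K_0$ is invertible. By the method of continuity, it remains to prove
\[
\norm n_{\cal X}\le C\norm{n-\theta K_\var n-(1-\theta)K_0n}_{\cal X}
\]
for small $\var$ and all $\theta\in[0,1]$.

If this fails, there are $\var_j\to0$, $\theta_j$, $F_j\in\cal H(F)$ and $n_j$ of norm one for which the norm on the right tends to zero. After a time shift, $|n_j(0)|\ge\frac12$. The kernel $\cal R$ is a limit in $L^1$ of step functions whose values are compact operators. Hence the functions $K_{\var_j}n_j$ and $K_0n_j$ are equicontinuous and take values in one compact set. Along a subsequence, $n_j\to n\neq0$ locally uniformly.

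By \ref{H5} and Taylor's formula, for each $x$,
\[
D_mF_j(\cdot/\var_j,x,\bar m)n_j(\cdot)\longrightarrow D_m\bar F(x,\bar m)n(\cdot)\quad\text{weakly-$*$ in }L^\infty(\R;H).
\]
By \eqref{Rdual}, Fubini's theorem and dominated convergence, $(K_{\var_j}n_j)(t)\to(K_0n)(t)$ weakly in $E$. Hence $n=K_0n$, a contradiction.
\end{proof}

\subsection{Proof of the second Bogolyubov theorem}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) Take $\bar m=\bar\mu(\psi)$, so that $\bar\mu=\pi^{\bar b}$. The solutions of \eqref{self} are the fixed points of
\[
m\mapsto\bar m+(I-K_\var)^{-1}\big[\Phi_\var(m)-\bar m-K_\var(m-\bar m)\big].
\]
By Lemmas \ref{lem:strict} and \ref{lem:inv}, there is $\varrho>0$ such that, for small $\var$, this map is a $\frac12$-contraction of the ball $\{\norm{m-\bar m}_{\cal X}\le\varrho\}$ into itself. Its fixed point $m^\var$ satisfies
\[
\norm{m^\var-\bar m}_{\cal X}\le C\norm{\Phi_\var(\bar m)-\bar m}_{\cal X}.
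\]
Let $\mu^\var$ be the corresponding solution law, and put $b_\var=b_{\var,\bar m}$. Proposition \ref{prop:mix}(iv) and Lemma \ref{lem:strict} give
\begin{equation}\label{err}
\sup_t\norm{\mu^\var_t-\bar\mu}_*\le C\sup_t\norm{\pi_t^{b_\var}-\bar\mu}_*\longrightarrow0 .
\end{equation}
Assertion (1) follows from \eqref{metrics}, with $r_0=\varrho/(1+\sup\norm{D\psi})$.

(2) The construction works for every $G\in\cal H(F)$, with the same $\varrho$ and $\var_0$. Let $m_G$ be the fixed point and $\Theta_\var(G)$ the corresponding law at time zero. Uniqueness gives $\mu^\var_t=\Theta_\var(F^{t/\var})$.

Let $G_j\to G$. Every subsequence has a further subsequence along which the drifts $G_j(t/\var,x,m_{G_j}(t))$ converge to some $b\in\fB$. By Proposition \ref{prop:mix}(iii), $m_{G_j}(t)\to m(t):=\pi_t^b(\psi)$ for every $t$. It follows that $b(t,x)=G(t/\var,x,m(t))$. So $m$ is a fixed point in the ball, and $m=m_G$. Thus $\Theta_\var(G_j)\to\pi_0^b=\Theta_\var(G)$.

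(3) Periodicity follows from (2). A telescoping sum and Proposition \ref{prop:mix}(ii) give
\[
\norm{\pi_t^{b_\var}-\bar\mu}_*\le C\sum_{j\ge0}e^{-\gamma j}\norm{\bar\mu P^{b_\var}_{t-j-1,t-j}-\bar\mu}_* .
\]
Let $u$ and $\bar u$ have the drifts $b_\var$ and $\bar b$, the same noise, and the same initial value with law $\bar\mu$. By \eqref{err} and \eqref{metrics}, it suffices to prove $\E\norm{u_1-\bar u_1}^2\le C\var^2$, uniformly in the initial phase.

Put $\tilde b=b_\var-\bar b$ and $z_t=\int_0^te^{-\nu A(t-r)}\tilde b(r,\bar u_r)\,dr$. We claim that
\begin{equation}\label{z}
\E\sup_{t\le1}\norm{z_t}^4\le C\var^4 .
\end{equation}
By projection, mollification and Fatou's lemma, we may assume that $\tilde b$ is smooth and finite-dimensional, with the same period, zero mean, and the same bounds in $x$ up to a constant factor. If $a:\R\to H$ is bounded and $\var T$-periodic, with zero mean and Fourier coefficients $a_j$, then Parseval's identity gives
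\[
\Big\|\int_{-\infty}^te^{-\nu A(t-r)}a(r)\,dr\Big\|
\le\sum_{j\ne0}\Big\|\Big(\nu A+\frac{2\pi ij}{\var T}\Big)^{-1}a_j\Big\|\le C\var\sup\norm a .
\]
Hence the corrector $\chi(t,x)=\int_{-\infty}^te^{-\nu A(t-r)}\tilde b(r,x)\,dr$ satisfies
\[
\norm{\chi(t,x)}\le C\var(1+\norm x),\qquad \norm{D\chi}+\norm{D^2\chi}\le C\var .
\]
Since $\partial_t\chi+\nu A\chi=\tilde b$, It\^o's formula gives
\begin{align*}
z_t={}&\chi(t,\bar u_t)-e^{-\nu At}\chi(0,\bar u_0)\\
&-\int_0^te^{-\nu A(t-r)}\Big[D\chi\,d\bar u_r+\frac12\sum_eD^2\chi(Qe,Qe)\,dr\Big].
\end{align*}
The norm in $H$ of the drift of $\bar u$ is at most $C(1+\norm{A\bar u}^2)$. Its time integral has all moments, by \eqref{m1}. The maximal inequality for stochastic convolutions with a contraction semigroup \cite{Tub} now yields \eqref{z}.

The function $w=u-\bar u-z$ satisfies $w_0=0$ and
\[
w'+\nu Aw+B(u,w+z)+B(w+z,\bar u)=b_\var(t,u)-b_\var(t,\bar u).
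\]
We have $|\inpro{B(u,z)+B(z,\bar u),w}|\le C(\norm{Au}+\norm{A\bar u})\norm z\norm w_V$. With \eqref{trilin} and Gronwall's lemma, this gives
\[
\norm{w_1}^2\le C_\alpha\sup_{t\le1}\norm{z_t}^2\ e^{\alpha\int_0^1\norm{A\bar u}^2dr}\int_0^1\big(1+\norm{Au}^2+\norm{A\bar u}^2\big)\,dr .
\]
Choose $\alpha$ small. H\"older's inequality, \eqref{m1} and \eqref{z} give $\E\norm{w_1}^2\le C\var^2$, which completes the proof.
\end{proof}

\section{Generic Hyperbolicity}

We use two classical results. By the Sard--Smale theorem \cite{Smale}, a $C^1$ Fredholm map of index zero, from an open subset of a separable Banach space into a Banach space, has a dense set of regular values. The second result is the operator Rouch\'e theorem \cite{GS}. Let $\hat k$ be analytic near a closed disc with compact values, and let $I-\hat k$ be invertible on the boundary. Then the number of \emph{roots} in the disc, that is, points where $I-\hat k$ is not invertible, counted with multiplicity, is finite. It is unchanged by uniformly small perturbations of the same kind.

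\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Step 1: reduction.}
Replacing $\psi$ by $\psi'$ changes $f$ by at most $C\norm{\psi'-\psi}_{\cal C^1}(1+\mu(\norm\cdot))$. So \ref{H2} holds with common constants near any $\psi\in\cal O$, and $\cal O$ is open. We work in such a neighbourhood. Stationary laws correspond bijectively to the solutions of
\begin{equation}\label{stat}
m=S_\psi(m):=\pi^{\bar F(\cdot,m)}(\psi),\qquad m\in E .
\end{equation}
The bound \eqref{rstar} holds with $L=\norm Q_{L_2(H,H)}$, so all solutions lie in one open ball $E'$. The laws $\pi^{\bar F(\cdot,m)}$ with $m\in E'$ lie in the compact set $\cal K$. Therefore the solution set of \eqref{stat} is compact and upper semicontinuous in $\psi$.

The energy estimate and \ref{H2} show that $S_\psi$ maps the closure of the convex set $\{\mu(\psi):\mu(\norm\cdot^2)\le r_*\}$ into itself. By Schauder's theorem, \eqref{stat} has a solution.

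Write $k_{m,\psi}$ for the kernel at a point $m\in E'$. Lemma \ref{lem:strict} with $\var=0$ says that convolution with $k_{m,\psi}$ is the strict derivative of $\Phi_0$ at the constant function $m$. Strict derivatives depend continuously on the base point in operator norm. The kernel is also linear and bounded in $\psi$. Thus $\hat k_{m,\psi}(i\omega)$ is continuous in $(m,\psi)$, uniformly in $\omega$. In addition, $S_\psi(m)$ is $C^1$ in $(m,\psi)$, with the compact derivative $\hat k_{m,\psi}(0)$ in $m$.

Suppose that $I-\hat k_{m,\psi}(0)$ is invertible at every solution of \eqref{stat}. By compactness and the implicit function theorem, the solutions are finite in number, and for nearby $\psi'$ the solutions are exactly their continuations. A hyperbolic solution remains hyperbolic, because $\norm{\hat k(i\omega)}\to0$ as $|\omega|\to\infty$. Hence property (1) is open.

\emph{Step 2: finiteness is dense.}
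Let $a$ be a small regular value of $I-S_\psi$ on $E'$. Since $S_{\psi+a}=S_\psi+a$, the supposition of the previous paragraph holds for $\psi+a$. It remains to make one given solution $\bar m$ hyperbolic by an arbitrarily small change of $\psi$. The finitely many solutions can then be treated one after another.

\emph{Step 3: removal of imaginary roots.}
Let $k=k_{\bar m,\psi}$. The function $\hat k$ is analytic in $|\operatorname{Re}z|<\gamma$ and tends to zero along the imaginary axis. By the analytic Fredholm theorem,
\[
\cal G(z):=\hat k(z)(I-\hat k(z))^{-1}=(I-\hat k(z))^{-1}-I
\]
is meromorphic, and there are finitely many roots on the axis. Suppose that $z_0$ is one of them. Then $z_0$ is a pole of $\cal G$. Also, $\cal G$ is not even. Otherwise $\hat k$ would be even, so the kernel $k$, extended by zero to $t<0$, would be even and hence zero.

Two nonzero bilinear forms on $E\times E^*$ are simultaneously nonzero at some point. We may therefore choose real $v\in E$ and $\ell\in E^*$ such that $q(z)=\ell(\cal G(z)v)$ has a pole at $z_0$ and is not even. Since $\overline{q(i\omega)}=q(-i\omega)$, the function $q$ takes no real value on a punctured neighbourhood of $z_0$ in the imaginary axis.

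For small real $s\ne0$, put
\[
\psi_s=\psi+s\,\ell(\psi-\bar m)\,v .
\]
Then $\bar m$ still solves \eqref{stat}, and its kernel becomes $k_s=(I+s\,v\otimes\ell)k$. The function $1/q$ is analytic and nonconstant near $z_0$ and vanishes there. So there are points $z_s\ne z_0$ with $z_s\to z_0$ and $sq(z_s)=1$. These points are off the imaginary axis. They are roots for $k_s$, because
\[
(I-\hat k_s(z_s))(I-\hat k(z_s))^{-1}v=(1-sq(z_s))v=0 .
\]

Surround the imaginary roots for $k$ by small disjoint discs that contain no other root. For small $s$, all imaginary roots for $k_s$ lie in these discs, and the total multiplicity in the discs is unchanged. As $z_s$ is off the axis, the total multiplicity on the axis has decreased. After finitely many arbitrarily small perturbations it is zero. Thus property (1) is dense.

\emph{Step 4: periodic laws.}
Let $\psi$ have property (1), and let $\mu^j$ be $\var_jT$-periodic solution laws with $\var_j\to0$. By \eqref{rstar}, their frozen drifts $b_j$ lie in one class $\fB$. By Proposition \ref{prop:mix}(iii), the curves $\mu^j=\pi^{b_j}$ are equicontinuous on $[0,1]$, with values in $\cal K$. Since the periods tend to zero, a subsequence converges uniformly on $\R$ to a constant $\mu_*$. Then $b_j\to\bar F(\cdot,\mu_*(\psi))$ in $\fB$, so $\mu_*$ is a stationary law. By Theorem \ref{thmB}(1), $\mu^j$ is the continuation of $\mu_*$ for large $j$ in this subsequence. This proves (2).
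\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
By the uniform Lipschitz bound, countably many functionals determine convergence in $\fB$, so $\fB$ is metrizable. Given a sequence, extract weak-$*$ limits of $b_n(\cdot,x)$ and $Db_n(\cdot,x)\xi$ for $x,\xi$ in a countable dense $\mathbb Q$-linear subspace of $H$. The conditions defining $\fB$, linearity in $\xi$, and the inequality
\[
\norm{b(t,x+\xi)-b(t,x)-Db(t,x)\xi}\le\tfrac M2\norm\xi^2
\]
amount to countably many closed convex constraints, each on finitely many of these functions. They hold in the limit for almost every $t$ and extend to $H$ by continuity. So $\fB$ is compact.

The displayed inequality also shows that $b_n\to b$ implies $Db_n(\cdot,x)\xi\to Db(\cdot,x)\xi$ weakly-$*$. Approximation by step functions then gives
\begin{equation}\label{weak}
b_n(\cdot,v_n)\rightharpoonup b(\cdot,v),\qquad Db_n(\cdot,v_n)\zeta_n\rightharpoonup Db(\cdot,v)\zeta\qquad\text{in }L^2(0,T;H)
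\end{equation}
whenever $v_n\to v$ in $C([0,T];H)$ and $\zeta_n\to\zeta$ in $L^2(0,T;H)$. Since $\cal W$ embeds compactly in $L^2(0,T;H)$, we also have
\begin{equation}\label{AL}
\sup_{s,t\le T}\Big|\int_s^t\inpro{a_n,w_n}\,dr\Big|\to0
\end{equation}
whenever $a_n\rightharpoonup0$ in $L^2(0,T;H)$ and $w_n$ is bounded in $\cal W$.

By the pathwise energy estimate, $w_n=u^n-u$ is bounded in $\cal W$. It satisfies
\[
\frac d{dt}\norm{w_n}^2+\nu\norm{w_n}_V^2\le C(1+\norm u_V^2)\norm{w_n}^2+2\inpro{b_n(t,u)-b(t,u),w_n}.
\]
By \eqref{weak}, \eqref{AL} and Gronwall's lemma, $w_n\to0$ in $C([0,T];H)\cap L^2(0,T;V)$.

For the linearized equation we may take $s=0$. Put $\zeta=J_{0,\cdot}\xi$ and now let $w_n=J^n_{0,\cdot}\xi_n-\zeta$. Then $w_n$ is bounded in $\cal W$, and
\[
w_n'+\nu Aw_n+\tilde B(u^n,w_n)=Db_n(t,u^n)w_n+a_n-\tilde B(u^n-u,\zeta).
\]
Here $a_n=(Db_n(t,u^n)-Db(t,u))\zeta\rightharpoonup0$ in $L^2(0,T;H)$, and the last term tends to zero in $L^2(0,T;V^*)$. By \eqref{weak}, every weak limit point of $w_n$ solves \eqref{lin} with zero initial value. Hence $w_n\to0$ in $L^2(0,T;H)$.

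Choose $s_n\in(0,t/2)$ with $\norm{w_n(s_n)}\to0$. The energy estimate from time $s_n$, together with \eqref{AL}, gives $w_n\to0$ in $C([t/2,T];H)$. Since $\zeta$ is continuous, $J^n_{0,t_n}\xi_n\to J_{0,t}\xi$. The same result for constant sequences gives $J_{0,t}\xi_n\to J_{0,t}\xi$. Convergence in operator norm follows from the weak compactness of the unit ball.
\end{proof}

\begin{exam}\label{ex:inf}
Theorem \ref{thmA} fails without noise. As in \cite[Example A.2]{CL}, take $g=0$ and $f=\nu\sin(\frac\pi2\inpro{x,e})e$, where $e$ is a mode with $Ae=e$. Conditions \ref{H1} and \ref{H2} hold. On the line $\R e$ the equation is $y'=\nu(\sin(\pi y/2)-y)$, which defines a flow on $[-1,1]$. Every law on $[-1,1]e$ therefore lies in the attractor. The measures $\frac1n\sum_i\delta_{y_ie}$ with $-1\le y_1\le\dots\le y_n\le1$ form a subset of dimension $n$, for every $n$.
\end{exam}

\begin{exam}\label{ex:large}
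For any $\nu>0$ and any saturating $Q$, the dimension can be arbitrarily large. Let $E=\Pi_NH$. For $a$ in the unit ball of $E$, let $\pi^a$ be the stationary law of \eqref{frozen} with constant drift $a$. The map $\Psi(x)=\Pi_N(\nu Ax+B(x,x))$ is a continuous quadratic polynomial on $H$, and stationarity gives $\pi^a(\Psi)=a$.

Put $\psi(x)=\chi(\norm x^2/R^2)\Psi(x)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near zero. The components of $\psi-\Psi$ tend to zero in $Y$ as $R\to\infty$. By Proposition \ref{prop:mix}(iv), for large $R$ the map $S(a)=\pi^a(\psi)$ differs from the identity by a $\frac12$-Lipschitz map. Let $F:E\to E$ be a bounded Lipschitz extension of $S^{-1}$. Then $f=F(\mu(\psi))$ satisfies \ref{H1}, \ref{H2} and \ref{H4}, and every $\pi^a$ is a stationary law. Since $\norm{a-a'}\le CW_2(\pi^a,\pi^{a'})$, the attractor has dimension at least $\dim E$.

Alternatively, choose distinct $a_1,\dots,a_n$ in the unit ball, and a smooth compactly supported $F$ equal to $a_i$ near $S(a_i)$. Then \ref{H5} holds, and each $\pi^{a_i}$ is a hyperbolic stationary law, with $k=0$. So Theorem \ref{thmB} covers any finite number of coexisting stationary laws.
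\end{exam}

\begin{exam}
The rate in Theorem \ref{thmB}(3) is optimal. Take $F=(\cos t)\,e$ for a mode $e$, so that $k=0$. The function $\inpro{\nu Ax+B(x,x),e}$ belongs to $Y$ and has mean zero under $\bar\mu$. By \eqref{err}, uniformly in $t$,
\[
\frac d{dt}\mu^\var_t(\inpro{\cdot,e})=\cos(t/\var)+o(1).
\]
Integrating over $[-\pi\var/2,\pi\var/2]$ gives $\sup_tW_1(\mu^\var_t,\bar\mu)\ge(1-o(1))\var$.
\end{exam}

\end{document}
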